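\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\degt}{\widetilde{\operatorname{deg}}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{\bf Conformal Four-Point Integrals and Magic Identities for
Arbitrary Diagrams and Arbitrary Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Libine associated a $\mathfrak u(2,2)$-equivariant operator to each box diagram,
with one particular choice of cycles of integration, and found its eigenvalues.
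He later deduced the magic identities for these diagrams in the Minkowski metric.
We extend both results to all conformal four-point diagrams, planar or not, and
to all relative positions of the cycles. We show that his operator theorem holds
unchanged exactly when the integral is harmonic, and that in general it holds
after restriction to the light cone.

We then evaluate every box integral on every system of cycles, and every
diagram with quartic vertices and no numerators as an average over a unitary
group. For fishnet diagrams this average is a determinant of polylogarithms.
Finally, for any convergent $n$-loop diagram, we prove that the mean of the
Minkowski integrals over the $n!$ orderings of the cycles is the coefficient of
$\log^n$ in the Euclidean integral. Hence every linear identity between Euclidean
integrals has a Minkowski counterpart. The arguments use no physics.
\end{abstract}

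\section{Introduction}

A Feynman diagram encodes an integral of a rational function. In the Minkowski
metric the denominator of this function vanishes on the domain of integration,
so the integral has to be given a meaning. Frenkel and Libine \cite{FL} proposed
to do this by quaternionic analysis. Minkowski space is compactified to $U(2)$,
each variable runs over its own rescaled copy $U(2)_r$, and the integral becomes
the kernel of an intertwining operator for the conformal group $U(2,2)$.
They treated the one-loop box diagram in this way and asked about other diagrams.

The answer is known for the box diagrams of Drummond, Henn, Smirnov and
Sokatchev \cite{DHSS}, which are built from the one-loop diagram by attaching
``slingshots''. After the two-loop case \cite{L1}, Libine \cite{L2} specified
cycles for each $n$-loop box diagram and constructed an operator $L^{(n)}$ on
$\HH^+\otimes\HH^+$, where $\HH^+$ is the space of harmonic polynomials. His main
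theorem says that $L^{(n)}$ preserves this space, is equivariant, and has
eigenvalues given by a recursion which depends only on $n$. In \cite{L3} he deduced
that the integrals themselves depend only on $n$; these are the ``magic identities''
in the Minkowski metric. That paper suggests extending the method to other
conformal integrals, such as non-planar ones. About other cycles, \cite{L2,L3}
remark that they often give zero.

In this paper the diagram and the cycles are arbitrary. A choice of cycles amounts
to an ordering of the vertices by their radii. Our main result
(Theorem \ref{main}) says that a conformal four-point integral vanishes unless
two external vertices come first and two come last. In that case it determines an
equivariant operator on $\HH^+\otimes\HH^+$, whose eigenvalues we express through
the Taylor coefficients of the integral. This operator agrees with Libine's
integral operator on the light cone, and agrees with it everywhere if and only if
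the integral is harmonic. From this we obtain magic identities for any four-point
subdiagram of any diagram, with an explicit rule for the cycles
(Theorem \ref{twist}).

For example, an $n$-loop box diagram with $n\ge2$ has exactly $16$ orderings
with non-zero integral. Up to relabeling they are those of \cite{L2}, and the
integral equals
$$
\frac1{N(Z_1-W_2)\,N(Z_2-W_1)}\cdot\frac{\Li_n(x)-\Li_n(y)}{x-y},
$$
where $x,y$ are cross-ratio variables (Corollary \ref{box}). The theorems of
\cite{L2} and \cite{L3} follow, and we do not use them. We also evaluate all
diagrams with quartic vertices and no numerators, with any number of external
points (Theorem \ref{solid}), and obtain a closed formula for fishnets
(Theorem \ref{fishnet}). Theorem \ref{euclid} relates the two metrics for every
convergent diagram, and so explains why Euclidean identities carry over. We do
not obtain a closed formula for a general diagram with numerators.

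Several ideas come from earlier work. In the Euclidean metric, the general form of
the magic identities is the twist identity of Schnetz \cite{S,BoS}, which rests on
the invariance of cross-ratios under double transpositions; our contribution is the
treatment of cycles. Euclidean ladders were evaluated in \cite{UD}. The determinant
for Euclidean fishnets is due to Basso and Dixon \cite{BD}, with derivations and a
matrix model in \cite{DO,BDKKZ}; our proof is independent of these. Its last step
is Klyachko's comparison of products and sums of matrices \cite{K} (see also
\cite{RV}). The formula in Theorem \ref{solid} is suggested by the duality between
$U(2,2)$ and $U(k)$ of \cite{KV}. Theorem \ref{euclid} is a position space analogue
of the relations between iterated discontinuities and cuts in \cite{ABDG,BHMSV}.
Its proof uses radial ordering as in \cite{CKT}, and expansions of the same shape
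are known for graphical functions \cite{BoS}.

Section \ref{prelim} fixes notation, and Section \ref{summary} lists the results
that we quote. Section \ref{statements} defines the integrals and states our
theorems. They are proved in Sections \ref{pf-main}--\ref{pf-euclid}.

\section{Preliminaries}\label{prelim}

\subsection{Complexified Quaternions and Cycles of Integration}

We identify the complexified quaternions $\HC$ with the $2\times2$ complex matrices.
Let $N(Y)=\det Y$, and let $\|Y\|$ be the operator norm. The real quaternions
$\BB H\simeq\BB R^4$ are the real multiples of elements of $SU(2)$; on them
$N(Y)=\|Y\|^2$. For $r>0$ put
$$
U(2)_r=r\cdot U(2),\qquad \BB D^+_r=\{Y:\|Y\|<r\},\qquad
\BB D^-_r=\{Y:\|Y^{-1}\|<r^{-1}\}.
$$
Let $\omega=\frac i{2\pi^3}dV$, where $dV$ is the translation invariant holomorphic
$4$-form of \cite{L2}. With the orientation used there,
\begin{equation}\label{haar}
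\int_{U(2)_r}f\,\omega=\int_{U(2)}f(rU)\,N(rU)^2\,dU .
\end{equation}
All Haar measures have total mass $1$. An element
$\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in SL(4,\BB C)$ acts by
$Y\mapsto\tilde Y=(aY+b)(cY+d)^{-1}$, and
\begin{equation}\label{cov}
N(\tilde Y_1-\tilde Y_2)=\frac{N(Y_1-Y_2)}{N(cY_1+d)N(cY_2+d)},\qquad
N(Y_1^{-1}-Y_2^{-1})=\frac{N(Y_1-Y_2)}{N(Y_1)N(Y_2)}.
\end{equation}

\subsection{Matrix Coefficients and Harmonic Functions}

For integers $\lambda_1\ge\lambda_2$, let $\PP_\lambda$ be the space of matrix
coefficients of the representation of $GL(2,\BB C)$ with highest weight
$\lambda=(\lambda_1,\lambda_2)$. On a matrix with eigenvalues $x,y$ its character is
$$
\chi_\lambda=(xy)^{\lambda_2}\chi_{\lambda_1-\lambda_2},\qquad
\chi_m=\frac{x^{m+1}-y^{m+1}}{x-y}.
$$
We have the expansion
\begin{equation}\label{expand}
N(1-Y)^{-1}=\sum_{m\ge0}\chi_m(Y),\qquad \|Y\|<1,
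\end{equation}
and the Schur orthogonality relations
\begin{equation}\label{schur}
\int_{U(2)}f(U)\,\chi_\lambda(WU^{-1})\,dU
=\frac{\delta_{\lambda\lambda'}\,f(W)}{\lambda_1-\lambda_2+1},
\qquad f\in\PP_{\lambda'} .
\end{equation}
The polynomials on $\HC$ are $\bigoplus_{\lambda_2\ge0}\PP_\lambda$. The multiples
of $N$ are the summands with $\lambda_2\ge1$. The harmonic polynomials, those
annihilated by $\partial_{11}\partial_{22}-\partial_{12}\partial_{21}$, form
$\HH^+=\bigoplus_m\PP_{(m,0)}$. In particular:
\begin{equation}\label{cone}
\text{a harmonic germ at $0$ that vanishes on the cone $N(Y)=0$ is zero.}
\end{equation}
The map $\phi(Y)\mapsto N(Y)^{-1}\phi(Y^{-1})$ preserves harmonicity, and $\HH^-$
denotes the image of $\HH^+$.

\section{Summary of Quoted Results}\label{summary}

\subsection{The Representation $\HH^+\otimes\HH^+$}

The following facts are from \cite{FL,JV}; they are collected in \cite{L2,L3}.
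The Lie algebra $\mathfrak{gl}(4,\BB C)$, the complexification of $\mathfrak u(2,2)$,
has two actions $\pi^0_l,\pi^0_r$ on $\HH^\pm$. Its center acts by scalars. On
$\mathfrak{sl}(4,\BB C)$ both actions are obtained by differentiating
$\phi(Y)\mapsto N(cY+d)^{-1}\phi(\tilde Y)$. Let $\degt$ be the degree operator plus
the identity. The pairing
\begin{equation}\label{pairing}
(\phi,\psi)=\int_{U(2)_R}(\degt\phi)\cdot\psi\cdot\frac{\omega}{N},
\qquad \phi\in\HH^+,\ \psi\in\HH^-,
\end{equation}
is $\mathfrak{sl}(4,\BB C)$-invariant and non-degenerate. Finally,
\begin{equation}\label{decomp}
(\pi^0_l,\HH^+)\otimes(\pi^0_r,\HH^+)=\bigoplus_{k\ge1}\mathcal V_k,
\end{equation}
where the $\mathcal V_k$ are irreducible and pairwise non-isomorphic, and
$\mathcal V_k$ contains $(z_{11}-z'_{11})^{k-1}$.

\subsection{Spherical Functions}

This is needed only for fishnets. Let $Y$ be a positive definite $p\times p$ matrix
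with eigenvalues $\xi_i$ and leading principal minors $D_i$, where $D_0=1$. Put
$\Delta_z(Y)=\prod_i(D_i/D_{i-1})^{z_i}$ and $\delta=(p-1,\dots,1,0)$. Dividing the
Gelfand--Naimark formula \cite{GN} by the Harish-Chandra formula \cite{HC} gives,
for $z\in\BB C^p$ viewed also as a diagonal matrix,
\begin{equation}\label{spherical}
\int_{U(p)}\Delta_{z-\delta}(hYh^{-1})\,dh
=J(Y)\int_{U(p)}e^{\tr(z\,h(\log Y)h^{-1})}\,dh,\qquad
J(Y)=\prod_{i<j}\frac{\log\xi_i-\log\xi_j}{\xi_i-\xi_j}.
\end{equation}

\section{Conformal Integrals and Magic Identities}\label{statements}

\subsection{Diagrams, Orderings and Integrals}

A \emph{diagram} $\Gamma$ consists of internal vertices $T_1,\dots,T_n$, finitely
many external vertices, and an integer $\nu_{ab}$ for each unordered pair of distinct
vertices. Positive $\nu_{ab}$ count solid edges and negative ones count dashed edges.
We call $n$ the number of loops and $\sum_b\nu_{ab}$ the \emph{weight} of $a$. Each
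vertex is also a variable in $\HC$, and we put
$$
P_\Gamma=\prod_{\{a,b\}}N(a-b)^{-\nu_{ab}}.
$$

An \emph{ordering} $\sigma$ is a total order $\prec$ on all the vertices. Let
$\Omega_\sigma$ be the set of invertible values of the external variables such that
$\|X\|\cdot\|X'^{-1}\|<1$ whenever $X\prec X'$. This open set is connected, as one
sees by deforming the two singular values of each $X$ to a common value. Given a
point of $\Omega_\sigma$, choose radii $r_j$ for the $T_j$ that increase along
$\sigma$, with $X\in\BB D^+_{r_j}$ if $X\prec T_j$ and $X\in\BB D^-_{r_j}$ if
$T_j\prec X$. Define
$$
l_{\Gamma,\sigma}=\int_{U(2)_{r_1}\times\dots\times U(2)_{r_n}}
P_\Gamma\ \omega_{T_1}\cdots\omega_{T_n}.
$$
The integrand is a closed form without singularities on the cycle, and the admissible
radii form a convex set. So $l_{\Gamma,\sigma}$ is a holomorphic function on
$\Omega_\sigma$, independent of the radii.

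This covers every choice of cycles $U(2)_{r_j}$ on which $P_\Gamma$ has no pole.
Indeed, for such a choice, internal vertices joined by a solid edge have different
radii. An external vertex $X$ joined to $T_j$ by a solid edge lies in
$\BB D^+_{r_j}$ or $\BB D^-_{r_j}$, since otherwise $Xe=T_je$ for some vector
$e\ne0$ and some $T_j\in U(2)_{r_j}$. After perturbing the radii and moving the
external points, we see that the integral is an analytic continuation of some
$l_{\Gamma,\sigma}$. We use the same symbol for these continuations.

A \emph{conformal four-point diagram} is a diagram with four external vertices of
weight $1$ and all internal vertices of weight $4$, such that
\begin{equation}\label{simple}
\nu_{XT}\le1\qquad\text{for $X$ external and $T$ internal.}
\end{equation}
Condition (\ref{simple}) is necessary for the convergence of the Euclidean integral.
The condition on external weights is only a normalization: their sum is even, so they
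can be made equal to $1$ by adding edges between external vertices.

\subsection{Statement of the Main Result}

An ordering of a conformal four-point diagram is \emph{balanced} if its first two
and its last two vertices are external. We then call the first two $W_1,W_2$ and the
last two $Z_1,Z_2$, and put $A_i=Z_i^{-1}$. The order inside each pair is immaterial,
and $l_{\Gamma,\sigma}$ is meromorphic for $W_i\in\BB D^+_r$, $Z_i\in\BB D^-_r$.
Define $x$ and $y$, up to interchange, by
$$
xy=\frac{N(Z_1-Z_2)N(W_1-W_2)}{N(Z_1-W_2)N(Z_2-W_1)},\qquad
(1-x)(1-y)=\frac{N(Z_1-W_1)N(Z_2-W_2)}{N(Z_1-W_2)N(Z_2-W_1)} .
$$
If no solid edge joins $W_1$ to $W_2$ or $Z_1$ to $Z_2$, we define, as in \cite{L2},
$$
(L_{\Gamma,\sigma}f)(W_1,W_2)=\iint_{Z_1,Z_2\in U(2)_R}l_{\Gamma,\sigma}\cdot
(\degt_{Z_1}\degt_{Z_2}f)\,\frac{\omega_{Z_1}\omega_{Z_2}}{N(Z_1)N(Z_2)},
\qquad f\in\HH^+\otimes\HH^+,
$$
where $R>\|W_1\|,\|W_2\|$.

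\begin{thm}\label{main}
Let $\Gamma$ be any conformal four-point diagram and $\sigma$ any ordering.
\begin{enumerate}
\item If $\sigma$ is not balanced, then $l_{\Gamma,\sigma}=0$.
\item If $\sigma$ is balanced, then for small $W_i$ and $A_i$
\begin{equation}\label{normal}
l_{\Gamma,\sigma}=\frac{\Phi(x,y)}{N(Z_1-W_2)N(Z_2-W_1)},\qquad
\Phi=\sum_\lambda c_\lambda\chi_\lambda(x,y),
\end{equation}
where $\Phi$ is an integer power of $xy$ times a symmetric holomorphic germ at $(0,0)$.
\end{enumerate}
Suppose now that $\sigma$ is balanced and $\nu_{W_1W_2},\nu_{Z_1Z_2}\le0$.
\begin{enumerate}\setcounter{enumi}{2}
\item Each $L_{\Gamma,\sigma}f$ is a polynomial, and there is a unique
$L^\circ f\in\HH^+\otimes\HH^+$ which agrees with it on the light cone
$N(W_1-W_2)=0$. The operator $L^\circ$ is $\mathfrak{gl}(4,\BB C)$-equivariant and
acts on $\mathcal V_k$ by the scalar
\begin{equation}\label{mu}
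\mu_k=\sum_{m=0}^{k-1}(-1)^{k-1-m}\binom{k-1}m\binom{k-1+m}m\,c_{(m,0)}.
\end{equation}
\item The following are equivalent:
{\rm(a)} $L_{\Gamma,\sigma}$ maps $\HH^+\otimes\HH^+$ into itself, that is,
$L_{\Gamma,\sigma}=L^\circ$;
{\rm(b)} $l_{\Gamma,\sigma}$ is harmonic in one of its variables;
{\rm(c)} it is harmonic in all four;
{\rm(d)} $c_\lambda=0$ whenever $\lambda_2\ne0$.
They hold, in particular, if some external vertex meets only one edge.
\end{enumerate}
\end{thm}

\subsection{Magic Identities}

We call $\Gamma'$ a \emph{subdiagram} of $\Gamma$ if its vertices are vertices of
$\Gamma$, its internal vertices are internal in $\Gamma$, and $P_\Gamma/P_{\Gamma'}$
does not involve the internal vertices of $\Gamma'$. Let $\Gamma'$ be a conformal
four-point subdiagram, and let $\kappa$ be one of the three double transpositions of
its external vertices. The \emph{twist} $\Gamma^\kappa$ is obtained by permuting these
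four variables by $\kappa$ in the factor $P_{\Gamma'}$ of $P_\Gamma$.

Given an ordering $\sigma$ of $\Gamma$, define $\sigma^\kappa$ as follows. If the
restriction of $\sigma$ to $\Gamma'$ is balanced and $\kappa$ exchanges its first and
last pairs, reverse the order of the internal vertices of $\Gamma'$ among the places
that they occupy. Otherwise let $\sigma^\kappa=\sigma$.

\begin{thm}\label{twist}
For any diagram $\Gamma$, any conformal four-point subdiagram $\Gamma'$, any $\kappa$
and any ordering $\sigma$, we have
$l_{\Gamma^\kappa,\sigma^\kappa}=l_{\Gamma,\sigma}$.
\end{thm}

Condition (\ref{simple}) cannot be dropped here or in part 1 of Theorem \ref{main};
see Remark \ref{sharp}.

Arrange the external vertices in a square, with \emph{opposite} pairs $\{Z_1,W_1\}$
and $\{Z_2,W_2\}$. To \emph{attach a slingshot} at an external vertex $X$, turn it into
an internal vertex $T$ and add a new external vertex, again called $X$. Join $T$ by
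solid edges to $X$ and to both members of the opposite pair not containing $X$, and join
these two members by a dashed edge.

Let $\Gamma_0$ be a conformal four-point diagram with at least one loop. Suppose that
$\nu\le1$ on opposite pairs and $\nu\le0$ on the other pairs of external vertices.
Attaching a slingshot preserves all these properties. Let $\Gamma$ be obtained from
$\Gamma_0$ by attaching $p\ge1$ slingshots in any way. A balanced ordering of $\Gamma$
with $W_1,W_2$ first is \emph{nested} if each vertex created at a $Z_i$ follows, and
each vertex created at a $W_i$ precedes, all the older internal vertices.

\begin{thm}\label{sling}
Let $\sigma$ be a balanced ordering of $\Gamma$ with $W_1,W_2$ first. If $\sigma$ is not
nested, then $l_{\Gamma,\sigma}=0$. If it is nested, then (\ref{normal}) holds with
$$
\Phi=\sum_{m\ge0}\frac{c_{(m,0)}}{(m+1)^p}\,\chi_m ,
$$
where the $c_\lambda$ are the coefficients of $\Gamma_0$ with the induced ordering.
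\end{thm}

The \emph{box diagrams} arise when $\Gamma_0$ is a single internal vertex joined to the
four external ones. For them the nested orderings give the cycles of \cite{L2}.

\begin{cor}\label{box}
An $n$-loop box diagram with $n\ge2$ has exactly $16$ orderings with non-zero integral,
namely those which become nested after a rotation of the square. For all $n\ge1$, for a
nested ordering, and for all $W_i\in\BB D^+_r$ and $Z_i\in\BB D^-_r$, formula
(\ref{normal}) holds with
$$
\Phi=\Phi_n:=\frac{\Li_n(x)-\Li_n(y)}{x-y}\qquad\text{(principal branch)}.
$$
The operator $L^{(n)}=L_{\Gamma,\sigma}$ acts on $\mathcal V_k$ by a scalar
$\mu_k^{(n)}$, and
\begin{equation}\label{gen}
\sum_{n\ge1}\mu^{(n)}_ks^{n-1}
=(-1)^{k-1}\frac{s(s+1)\cdots(s+k-2)}{(1-s)(2-s)\cdots(k-s)} .
\end{equation}
\end{cor}

For $k=1$ the numerator is the empty product. In particular, $L^{(1)}$ is the
projection onto $\mathcal V_1$.

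\subsection{Diagrams without Dashed Edges}

Let $\Gamma$ have only solid edges, internal vertices of weight $4$, and any number of
external vertices of weight $1$. Larger external weights are obtained by setting
variables equal. Given $\sigma$, direct each edge from its earlier end to its later end.

Suppose that every internal vertex has two incoming edges, and match them in any way with
the two outgoing ones. This splits the edges into $k$ directed paths, the $i$-th running
from an external vertex $W_i$ to an external vertex $Z_i$. Number the internal vertices so
that $T_1\prec\dots\prec T_n$, and let $S_j$ be the pair of paths through $T_j$. Let
$g_j\in U(k)$ be independent, with $g_j$ Haar distributed in the copy of $U(2)$ acting on
the coordinates in $S_j$. Put $g=g_n\cdots g_1$, acting on the second factor of
$\BB C^2\otimes\BB C^k$, and let
$\mathbf W=\sum_iW_i\otimes E_{ii}$, $\mathbf Z=\sum_iZ_i\otimes E_{ii}$.

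\begin{thm}\label{solid}
We have $l_{\Gamma,\sigma}\ne0$ if and only if every internal vertex has two incoming
edges. In that case, for $W_i\in\BB D^+_r$ and $Z_i\in\BB D^-_r$,
$$
l_{\Gamma,\sigma}=L^{(1)}_{S_1}\cdots L^{(1)}_{S_n}\prod_{i=1}^k\frac1{N(Z_i-W_i)}
=\BB E\,\frac1{\det(\mathbf Z-g\mathbf Wg^{-1})} .
$$
Here $L^{(1)}_S$ is the projection $L^{(1)}$ acting in the two variables $W_i$, $i\in S$.
\end{thm}

The $p\times q$ \emph{fishnet}, $p\le q$, is a grid of $pq$ internal vertices. Its $p$ rows
run from $W_2$ to $Z_2$, and its $q$ columns run from $W_1$ to $Z_1$. It becomes a conformal
four-point diagram after multiplication by $N(Z_1-W_1)^{q-1}N(Z_2-W_2)^{p-1}$. For $p=1$ it
is the ladder diagram.

\begin{thm}\label{fishnet}
A balanced ordering of the fishnet with $W_1,W_2$ first gives zero unless it increases along
every row and column. If it does, then
$$
\Phi=\bigl((1-x)(1-y)\bigr)^{p-1}\,
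\frac{\det\bigl[(q-p+i+j-2)!\ \Phi_{q-p+i+j-1}\bigr]_{i,j=1}^p}
{\prod_{i=0}^{p-1}i!\,(q-p+i)!}.
$$
\end{thm}

\subsection{Comparison with the Euclidean Metric}

Let $\Gamma$ be any $n$-loop diagram. Call it \emph{convergent} if
$$
E_\Gamma=\int_{\BB H^n}P_\Gamma\,\prod_{j=1}^n\frac{d^4T_j}{\pi^2}
$$
is finite for all pairwise distinct external points in $\BB H$. Divide the external
vertices into two groups $W=(W_i)$ and $Z=(Z_j)$. Let
$$
\bar l_\Gamma=\frac1{n!}\sum_\sigma l_{\Gamma,\sigma},
$$
where the $W_i$ come first, the $Z_j$ come last, and the sum is over the $n!$ orders of the
internal vertices.

\begin{thm}\label{euclid}
Let $\Gamma$ be convergent. Fix distinct $W_i,Z_j\in\BB H$ with $\|W_i\|<1<\|Z_j\|$. There are
functions $h_0,\dots,h_n$, meromorphic at $0$, such that for small $\epsilon>0$
$$
E_\Gamma(Z;\epsilon W)=\sum_{j=0}^nh_j(\epsilon)\,(-\log\epsilon^2)^j,
\qquad h_n(\epsilon)=\bar l_\Gamma(Z;\epsilon W).
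$$
\end{thm}

\begin{cor}\label{transfer}
Let $\Gamma_i$ be convergent diagrams with the same external vertices and at most $n$ loops,
and let $R_i$ be rational functions of the external points. If $\sum R_iE_{\Gamma_i}=0$, then
$\sum R_i\bar l_{\Gamma_i}=0$, where the second sum is over the diagrams with exactly $n$ loops.
\end{cor}

This applies, for instance, to the four-loop magic identity predicted in \cite{CC} and
verified in \cite{HJLZ}.

\subsection{Examples}

The coefficient of $s$ in (\ref{gen}) is $(-1)^{k-1}/(k(k-1))$ for $k\ge2$, as in \cite{L1}.
For the $2\times2$ fishnet,
$$
\Phi=(1-x)(1-y)(2\Phi_1\Phi_3-\Phi_2^2)
=1-\tfrac14\chi_1-\tfrac{73}{432}\chi_2+\tfrac5{16}xy+\cdots .
$$
Since $c_{(1,1)}\ne0$, this integral is not harmonic, and the restriction to the light cone
in Theorem \ref{main} is needed. The first eigenvalues are $1$, $-\frac32$, $\frac{107}{72}$.

By the hook length formula, the $p\times q$ fishnet has $(pq)!\prod_{i=0}^{p-1}i!/(q+i)!$
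orders of its internal vertices that increase along rows and columns. So the top coefficient
in Theorem \ref{euclid} is given by the determinant of Theorem \ref{fishnet} with denominator
$\prod_{j=0}^{2p-1}(q-p+j)!$. This agrees with the formula of \cite{BD}.

\section{Proofs of Theorems \ref{main}, \ref{twist} and \ref{sling}}\label{pf-main}

\subsection{Preliminary Lemmas}

Let $\sigma^{\op}$ be the reverse of $\sigma$.

\begin{lem}\label{inv}
If all internal vertices have weight $4$ and the external vertices $X_i$ have weights $d_i$, then
$l_{\Gamma,\sigma^{\op}}(X_1^{-1},X_2^{-1},\dots)
=l_{\Gamma,\sigma}(X_1,X_2,\dots)\prod_iN(X_i)^{d_i}$.
\end{lem}

\begin{proof}
By (\ref{cov}), inverting all variables multiplies $P_\Gamma$ by
$\prod N(X_i)^{d_i}\prod N(T_j)^4$. By (\ref{haar}) and the invariance of Haar measure under
inversion, $\int_{U(2)_{1/r}}f\,\omega=\int_{U(2)_r}f(T^{-1})N(T)^{-4}\,\omega$.
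\end{proof}

\begin{lem}\label{vanish}
Let $T$ be an internal vertex. Suppose that at most one vertex $a\prec T$ has $\nu_{aT}\ne0$,
and that $\nu_{aT}\le1$. Then $l_{\Gamma,\sigma}=0$. If all internal vertices have weight $4$,
the same holds with $\succ$ in place of $\prec$.
\end{lem}

\begin{proof}
Integrate first over $T\in U(2)_r$. The factors that join $T$ to later vertices are holomorphic
near the closure of $\BB D^+_r$. So the integrand is $f(T)/N(T-a)$, with $a\in\BB D^+_r$ and $f$
holomorphic near this closure. (If there is no such denominator, multiply and divide by $N(T)$.)
By (\ref{haar}) and (\ref{expand}), the integral is
$$
\sum_m\int_{U(2)}N(T)f(T)\,\chi_m(aT^{-1})\,dU,\qquad T=rU.
$$
The Taylor series of $Nf$ has components only in the $\PP_\lambda$ with $\lambda_2\ge1$, so every
term vanishes by (\ref{schur}). The last assertion follows from Lemma \ref{inv}.
\end{proof}

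\subsection{The Form of the Integral}

We prove parts 1 and 2 of Theorem \ref{main}. If the first internal vertex is preceded by at most
one vertex, the integral vanishes by (\ref{simple}) and Lemma \ref{vanish}. The same is true if the
last internal vertex is followed by at most one vertex. In all other cases $\sigma$ is balanced.
This proves part 1.

Let $\sigma$ be balanced, write $l=l_{\Gamma,\sigma}$, and put
$$
G=N(Z_1)N(Z_2)\,l,\qquad F=N(Z_1-W_2)N(Z_2-W_1)\,l=N(1-W_2A_1)N(1-W_1A_2)\,G.
$$
Each $Z_i$ has weight $1$. Hence $G$ is
$N(A_1-A_2)^{-\nu_{Z_1Z_2}}N(W_1-W_2)^{-\nu_{W_1W_2}}$ times a holomorphic function of
$(A_1,A_2,W_1,W_2)$ near the origin. So $(xy)^jF$ is holomorphic there for some $j\ge0$. We can take
$j=0$ if $\nu_{W_1W_2},\nu_{Z_1Z_2}\le0$.

The functions $F$, $xy$ and $x+y$ are unchanged when one of the following maps is applied to all four
points:
\begin{enumerate}
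\item[(i)] $Y\mapsto Y+B$, with $B$ small;
\item[(ii)] $Y\mapsto(Y^{-1}+C)^{-1}$, with $C$ small;
\item[(iii)] $Y\mapsto aYb$, with $a,b\in U(2)$.
\end{enumerate}
For $xy$ and $x+y$ this follows from (\ref{cov}). For $F$ and (i), translate the internal variables too
and deform the cycles back. For (ii), Lemma \ref{inv} shows that $F$ is the corresponding function for
$\sigma^{\op}$ evaluated at the inverse points, and that function is translation invariant. For (iii),
put $\zeta=N(ab)$ and apply the map to all variables. Then $P_\Gamma$ is multiplied by $\zeta^{-2n-2}$
and each $\omega$ by $\zeta^2$, so $F$ is unchanged.

Use (i) to make $W_1=0$, and write $W=W_2$. From the definitions,
\begin{equation}\label{frame}
x,y\ \text{ are the eigenvalues of }\ W(A_2-A_1)(1-WA_1)^{-1}\qquad(W_1=0).
\end{equation}
Then use (ii), which fixes $0$, to make $A_1=0$, and write $A=A_2$. Now $(xy)^jF$ is a holomorphic germ in
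$(W,A)$ which is invariant under $(W,A)\mapsto(aWb,b^{-1}Aa^{-1})$. By Schur's lemma its homogeneous parts
are linear combinations of the $\chi_\lambda(WA)$. So it is a symmetric holomorphic function of the
eigenvalues $x,y$ of $WA$. This proves part 2. We record that
\begin{equation}\label{frame2}
G=\Phi(WA)\qquad\text{when }W_1=A_1=0 .
\end{equation}

\subsection{The Operators}

We prove parts 3 and 4. Now $\Phi$ is holomorphic, and $G$ is a power series in $A_1,A_2,W_1,W_2$. By (iii)
with scalar $a$, each of its terms has the same total degree in the $A_i$ as in the $W_i$. By (\ref{haar}),
$L_{\Gamma,\sigma}f$ is obtained by pairing $f$ with $G$ in the variables $A_1,A_2$ by means of
$$
[\phi,\psi]=\int_{U(2)}(\degt\phi)(U)\,\psi(U^{-1})\,dU .
$$
So $L_{\Gamma,\sigma}$ sends homogeneous polynomials to homogeneous polynomials of the same degree. By
(\ref{schur}), the pairing of $\HH^+$ with multiples of $N$ is zero, and the pairing on $\HH^+\times\HH^+$ is
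non-degenerate. Also $[z_{11}^i,a_{11}^j]=\delta_{ij}$, because $\int|U_{11}|^{2i}dU=1/(i+1)$.

Put
$$
l_m=\frac{\chi_m(x,y)}{N(Z_1-W_2)N(Z_2-W_1)},\qquad l^\circ=\sum_mc_{(m,0)}\,l_m .
$$
The series converges for small $W_i,A_i$, since $\sum c_{(m,0)}x^m=\Phi(x,0)$. When $W_1=0$, (\ref{frame}) gives
\begin{equation}\label{lm}
\sum_mt^ml_m=\frac1{N(Z_1)N(Z_2)\,N\bigl(1-W_2((1-t)A_1+tA_2)\bigr)} .
\end{equation}
By (\ref{expand}) and translation invariance, $l_m$ is harmonic in $W_2$. It is a rational function invariant
under double transpositions of its four variables, so it is harmonic in each of them.

Let $L^\circ$ be the operator with kernel $l^\circ$. It maps $\HH^+\otimes\HH^+$ into itself. Since
$\Phi-\sum c_{(m,0)}\chi_m$ is divisible by $xy$, the series $N(Z_1)N(Z_2)(l-l^\circ)$ is divisible by
$N(W_1-W_2)N(A_1-A_2)$. Therefore $L_{\Gamma,\sigma}f=L^\circ f$ on the light cone. Uniqueness follows from
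(\ref{cone}).

By (\ref{cov}), $l^\circ$ is annihilated by $\mathfrak{sl}(4,\BB C)$ acting diagonally in its four variables. Its
Taylor coefficients with respect to $W_1,W_2$ lie in $\HH^-\otimes\HH^-$. The invariance of the pairing
(\ref{pairing}) now shows that $L^\circ$ commutes with $\mathfrak{sl}(4,\BB C)$, and hence with
$\mathfrak{gl}(4,\BB C)$. By (\ref{decomp}), it acts on each $\mathcal V_k$ by a scalar $\mu_k$.

To find $\mu_k$, let $j=k-1$ and evaluate $L^\circ(z_{11}-z'_{11})^j$ at the point $W_1=0$, $W_2=wE_{11}$ of the
light cone. The value is $\mu_k(-w)^j$. Let $\alpha_i$ be the $(1,1)$ entry of $A_i$. At this point $y=0$ and
$x=w(\alpha_2-\alpha_1)/(1-w\alpha_1)$, so
$$
G=\frac{\Phi(x,0)}{1-w\alpha_1}
=\sum_{i\ge0}w^i\sum_{m=0}^ic_{(m,0)}\binom im\alpha_1^{i-m}(\alpha_2-\alpha_1)^m .
$$
The pairing of $(z_{11}-z'_{11})^j$ with $\alpha_1^{j-m}(\alpha_2-\alpha_1)^m$ is
$(-1)^m\sum_i\binom ji\binom mi=(-1)^m\binom{j+m}m$. This gives (\ref{mu}) and proves part 3.

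Condition (d) says that $l=l^\circ$, so it implies (a) and (c), and (c) implies (b). Assume (b). Then
$N(Z_1)N(Z_2)(l-l^\circ)$ is harmonic in one of $W_1,W_2,A_1,A_2$ and divisible by $N(W_1-W_2)N(A_1-A_2)$. It
vanishes by (\ref{cone}), which gives (d).

Assume (a). Then $N(Z_1)N(Z_2)(l-l^\circ)$ pairs to zero with $\HH^+\otimes\HH^+$. So its Taylor coefficients with
respect to $W_1,W_2$ lie in the ideal generated by $N(A_1)$ and $N(A_2)$. Thus it vanishes when $A_1=-\epsilon E_{22}$
and $A_2=\epsilon E_{11}$. Take $W_1=0$ and $W_2$ diagonal. By (\ref{frame}), $(x,y)$ then fills a neighborhood of
$(0,0)$, and (d) follows.

Finally, if an external vertex $X$ meets only one edge, then $P_\Gamma$ depends on $X$ through a single factor
$N(X-a)^{-1}$, which is harmonic. Theorem \ref{main} is proved.

\subsection{The Magic Identities}

We prove Theorem \ref{twist}. Integrate first over the internal vertices of $\Gamma'$. The result depends only on the
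restriction of the ordering to $\Gamma'$, so we may assume that $\Gamma=\Gamma'$. If $\sigma$ is not balanced, both sides
vanish.

Let $\sigma$ be balanced, and let $Q$ be the right side of (\ref{normal}). It is defined whenever $(x,y)$ is small and
is invariant under double transpositions of the four points. Hence the theorem holds for small $W_i,A_i$ if $\kappa$
preserves the pair $\{W_1,W_2\}$. Inversion of the four points preserves $x$ and $y$. So Lemma \ref{inv} shows that
$l_{\Gamma,\sigma^{\op}}$ is given by the same expression $Q$, now for small $Z_i$ and $W_i^{-1}$. If $\kappa$ exchanges the
two pairs, then $l_{\Gamma^\kappa,\sigma^\kappa}$ is $l_{\Gamma,\sigma^{\op}}$ with its arguments permuted by $\kappa$, so it
again equals $Q$. In both cases the identity extends to the connected set $\Omega_\sigma$. \qed

\begin{rem}\label{sharp}\rm
Let one internal vertex $T$ be joined to $X_1$ by two solid edges, and to $X_2$ and $X_3$ by one each. Add edges between
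external vertices to make their weights $1$, and let $X_1\prec X_2\prec X_3\prec X_4$. If $X_1\prec T\prec X_2$, the integral
is not zero, since at $X_1=0$ the integral over $T$ is $1/(N(X_2)N(X_3))$. After the twist by $(12)(34)$, Lemma \ref{vanish}
gives zero for every position of $T$. So (\ref{simple}) is needed.
\end{rem}

\subsection{Slingshots and Box Diagrams}

We prove Theorem \ref{sling} by induction on $p$. Let $T$ be the last vertex created, and let $\Gamma^-$ be the preceding
diagram. It is a subdiagram of $\Gamma$ with $T$ as an external vertex. The induced ordering of $\Gamma^-$ is balanced only if
$T$ follows all its internal vertices (when $T$ was created at a $Z_i$) or precedes them all (when $T$ was created at a $W_i$).
Together with part 1 of Theorem \ref{main}, this gives the vanishing statement.

Let $\sigma$ be nested, and let $\Phi^-=\sum c^-_\lambda\chi_\lambda$ belong to $\Gamma^-$. Double transpositions permute the
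external vertices transitively and preserve the relation of being opposite. By Theorem \ref{twist}, they change neither $\Phi$
nor $\Phi^-$. So we may assume that $T$ was created at $Z_2$. Then
$$
l_{\Gamma,\sigma}=\int_{U(2)_r}
\frac{N(Z_1-W_1)\ l_{\Gamma^-,\sigma}(Z_1,T;W_1,W_2)}{N(Z_2-T)N(Z_1-T)N(W_1-T)}\,\omega_T .
$$
Multiply by $N(Z_1)N(Z_2)$ and put $W_1=A_1=0$. By (\ref{frame2}), (\ref{haar}), (\ref{expand}) and (\ref{schur}), with $T=rU$,
$$
\Phi(WA)=\int_{U(2)}\frac{\Phi^-(WT^{-1})}{N(1-TA)}\,dU
=\sum_m\frac{c^-_{(m,0)}}{m+1}\,\chi_m(WA).
$$
This completes the induction. \qed

\begin{proof}[Proof of Corollary \ref{box}]
For the one-loop diagram, the same computation with $N(1-WT^{-1})^{-1}$ in place of $\Phi^-(WT^{-1})$ gives
$\Phi=\sum\chi_m/(m+1)$. By Theorem \ref{sling}, a nested $n$-loop box has $\Phi=\sum(m+1)^{-n}\chi_m=\Phi_n$ for small $x,y$.

To extend the formula to the whole domain, it suffices to show that $x,y\notin[1,\infty)$ there. Scale to $r=1$, and use
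$SU(2,2)$ to make $W_1=0$, keeping $\|W_2\|,\|A_i\|<1$. By (\ref{frame}),
$$
(1-tx)(1-ty)=\frac{N\bigl(1-W_2((1-t)A_1+tA_2)\bigr)}{N(1-W_2A_1)},
$$
which is not zero for $0\le t\le1$.

Part 4 of Theorem \ref{main} gives $L^{(n)}=L^\circ$. By (\ref{mu}), the left side of (\ref{gen}) is
$$
\sum_{m=0}^{k-1}(-1)^{k-1-m}\binom{k-1}m\binom{k-1+m}m\frac1{m+1-s},
$$
and this is the partial fraction expansion of the right side.

It remains to classify the orderings for $n\ge2$. Only balanced ones contribute. Suppose that the first two vertices form a side
of the square. After a rotation they are $W_1,W_2$, and Theorem \ref{sling} leaves exactly one order of the internal vertices.
There are four sides and four ways to order the two pairs, which gives $16$.

Suppose instead that the first two vertices are opposite. By Lemma \ref{inv} we may assume that the last slingshot was attached at
one of them, say $X$. For $\Gamma^-$ to be balanced, $T$ must be the first internal vertex, and then the first two vertices of
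$\Gamma^-$ are again opposite. By induction we reduce to $n=2$. There $X$ is the only earlier neighbor of $T$, and Lemma
\ref{vanish} gives zero.
\end{proof}

\section{Proofs of Theorems \ref{solid} and \ref{fishnet}}\label{pf-solid}

\subsection{The Case of One Vertex}

\begin{lem}\label{gate}
Let $M$ be a $2k\times2k$ matrix with $\|M^{-1}\|<1/r$, and put $f(W_1,\dots,W_k)=\det(M-\mathbf W)^{-1}$. For
$W_i\in\BB D^+_r$,
$$
\int_{U(2)_r}\frac{f(T,T,W_3,\dots,W_k)\,\omega}{N(T-W_1)N(T-W_2)}
=\int_{U(2)}\frac{dg}{\det(M-g\mathbf Wg^{-1})},
$$
where $g$ acts on the first two coordinates of $\BB C^k$.
\end{lem}

\begin{proof}
Both sides are holomorphic, so we may take the $W_i$ small. Subtract $W_1$ from $T$ and from all the $W_i$, and subtract
$W_1\otimes1$ from $M$. This reduces us to $W_1=0$. Write $W=W_2$.

As a function of a $4\times4$ matrix $Y$, the expression $\det(M-Y\oplus W_3\oplus\dots\oplus W_k)^{-1}$ is a constant times
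$F(Y)=\det(1-BY)^{-1}$, for some $4\times4$ matrix $B$. By (\ref{haar}), (\ref{expand}) and (\ref{schur}), we must prove that
\begin{equation}\label{gate2}
\sum_m\frac{F_m(W)}{m+1}=\BB E\,F(W\otimes ee^*).
\end{equation}
Here $F_m$ is the $\PP_{(m,0)}$-component of $W\mapsto F(W\otimes1)$, and $e$ is a uniformly distributed unit vector in $\BB C^2$.

For each $e$ we have $F(W\otimes ee^*)=N(1-B_eW)^{-1}$ for some $B_e\in\HC$. So both sides of (\ref{gate2}) are harmonic in $W$, and
by (\ref{cone}) it suffices to compare them when $W$ has rank one. In that case $F(W\otimes Y)=N(1-B'Y)^{-1}$ for all $Y\in\HC$, where
$B'$ depends on $W$ and scales linearly with it. On the cone, $F_m$ is the whole degree $m$ part of $F(W\otimes1)$, so
$F_m(W)=\chi_m(B')$. The right side of (\ref{gate2}) is $\sum_m\BB E(e^*B'e)^m$. By Schur's lemma, the mean of the projection onto
$e^{\otimes m}$ is $1/(m+1)$ times the identity of $\operatorname{Sym}^m\BB C^2$. Hence $\BB E(e^*B'e)^m=\chi_m(B')/(m+1)$.
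\end{proof}

\subsection{The General Case}

We prove Theorem \ref{solid}. An internal vertex without exactly two incoming edges has at most one incoming edge or at most one
outgoing edge, and Lemma \ref{vanish} gives zero. Otherwise we use induction on $n$, the case $n=0$ being clear.

The incoming edges of $T_1$ come from external vertices, say $W_1$ and $W_2$. Let $\Gamma^-$ be obtained by deleting $T_1$ and
attaching its two outgoing edges to $W_1$ and $W_2$ according to their paths. Then
$$
l_{\Gamma,\sigma}=\int_{U(2)_{r_1}}
\frac{l_{\Gamma^-,\sigma}(Z;T,T,W_3,\dots,W_k)\,\omega_T}{N(T-W_1)N(T-W_2)} .
$$
By (\ref{schur}), $(\phi,N(\,\cdot-T)^{-1})=\phi(T)$ for $\phi\in\HH^+$. So the integral transform on the right is $L^{(1)}_{S_1}$,
applied term by term to the Taylor series of $l_{\Gamma^-,\sigma}$. This gives the first formula. The second follows from the induction
hypothesis and Lemma \ref{gate}, with $M=g'^{-1}\mathbf Zg'$ and $g'=g_n\cdots g_2$. At $\mathbf W=0$ the value is
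$1/\det\mathbf Z\ne0$. \qed

\subsection{Fishnets}

We prove Theorem \ref{fishnet}. The corner vertex joined to $W_1$ and $W_2$ already has two incoming edges, so in a non-zero integral its
other two edges are outgoing. Continuing in this way, we find that all edges must point along the rows and columns towards $Z_2$ and $Z_1$.
The orderings with this property give the same integral, so we order the vertices column by column.

Take the rows and columns as the paths, and let $B$ be the $p\times p$ block of $g$ indexed by the rows. Put $W_1=A_1=0$. Then Theorem
\ref{solid} and (\ref{frame2}) give
\begin{equation}\label{fish1}
\Phi=\bigl((1-x)(1-y)\bigr)^{p-1}\ \BB E\,\frac1{\det(1-xY)\det(1-yY)},\qquad Y=BB^* .
\end{equation}

\begin{lem}\label{wishart}
The eigenvalues $s_i$ of $-\log Y$ have joint density proportional to
$\prod_{i<j}(s_i-s_j)^2\prod_is_i^{q-p}e^{-s_i}$ on $(0,\infty)^p$.
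\end{lem}

\begin{proof}
The coordinate of a column is affected only by the vertices in that column. Hence $B=B_q\cdots B_1$, where the $B_j$ are the row blocks
of the products over the individual columns. They are independent and identically distributed.

Consider one column. Let the matrix at its $i$-th vertex be
$\bigl(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\bigr)$, with the row coordinate first. Both $a_i$ and $b_i$ are uniformly
distributed in the unit disc, and $|a_i|=|d_i|$. The matrix $B_1$ is lower triangular with diagonal entries $a_i$. By unitarity,
$$
B_1B_1^*=1-\beta\beta^*,\qquad \beta_i=b_id_{i-1}\cdots d_1 .
$$
The leading principal minors of this matrix are $D_i=|d_1\cdots d_i|^2=1-|\beta_1|^2-\dots-|\beta_i|^2$. Given the first $i-1$ vertices,
$\beta_i$ is uniform in the disc of radius $D_{i-1}^{1/2}$. So $\beta$ has density
$\pi^{-p}\prod_{i<p}D_i^{-1}=\pi^{-p}\Delta_{-\delta}(B_1B_1^*)$ on the unit ball of $\BB C^p$. Therefore the law of $B_1B_1^*$ is
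$\Delta_{-\delta}\,\rho_1$, for a finite measure $\rho_1$ invariant under conjugation by $U(p)$.

This form of the law is preserved at each step. Let $Y'$ be independent of $B_1$, with law $\Delta_{-\delta}\,\rho'$ and $\rho'$ invariant.
Since $B_1$ is lower triangular, $\Delta_z(B_1Y'B_1^*)=\Delta_z(B_1B_1^*)\Delta_z(Y')$. Using the polar decomposition of $B_1$ and the
invariance of $\rho'$, we get for bounded $f$
$$
\BB E\bigl[(f\Delta_\delta)(B_1Y'B_1^*)\bigr]
=\iint f(Q^{1/2}Y'Q^{1/2})\,\rho_1(dQ)\,\rho'(dY').
$$
The right side defines an invariant measure. By induction, $Y$ has law $\Delta_{-\delta}\,\rho$ with $\rho$ invariant.

Formula (\ref{spherical}) with $z=0$ now gives $\BB Ef(Y)=\int fJ\,d\rho$ for invariant $f$. Let $S=-h(\log Y)h^{-1}$, where $h\in U(p)$ is
Haar distributed and independent of $Y$. For diagonal $z\ge0$, (\ref{spherical}) gives
$$
\BB E\,e^{-\tr(zS)}=\int\Delta_{z-\delta}\,d\rho=\BB E\,\Delta_z(Y)
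=\BB E\prod_i|B_{ii}|^{2z_i}=\det(1+z)^{-q},
$$
because the $|B_{ii}|^2$ are independent products of $q$ independent uniform variables on $[0,1]$. By invariance, the equality of the two ends
holds for all positive semidefinite $z$. This is the Laplace transform of the complex Wishart distribution with $q$ degrees of freedom, whose
eigenvalues have the stated density.
\end{proof}

Expanding in $x$ and $y$, we have
$$
\int_0^\infty\frac{s^{n-1}e^{-s}\,ds}{(1-xe^{-s})(1-ye^{-s})}=(n-1)!\,\Phi_n .
$$
By Lemma \ref{wishart} and Andr\'eief's identity, the expectation in (\ref{fish1}) is the determinant in Theorem \ref{fishnet} divided by its
value at $x=y=0$. That value is $\det[(q-p+i+j-2)!]=\prod_{i=0}^{p-1}i!\,(q-p+i)!$. \qed

\section{Proof of Theorem \ref{euclid}}\label{pf-euclid}

\subsection{Decomposition into Clusters}

Let $\Lambda=-\log\epsilon>n+2$. The \emph{level} of an internal vertex $T\in\BB H$ is the point of $[-\Lambda,0]$ nearest to $\log\|T\|$. The
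points $\epsilon W_i$ have level $-\Lambda$, and the points $Z_j$ have level $0$. The levels of the internal vertices cut $[-\Lambda,0]$ into
$n+1$ intervals, possibly of length zero. Call an interval \emph{long} if its length exceeds $1$. There are $m\ge1$ long intervals, and they separate
the vertices into clusters $C_0,\dots,C_m$, listed from below. There are finitely many possibilities for the clusters. We fix one and integrate over
the corresponding region of $\BB H^n$.

Put $a_0=-\Lambda$ and $a_m=0$. For $0<i<m$ let $a_i$ be the lowest level in $C_i$. Write $Y=e^{a_i}\eta_Y$ for $Y\in C_i$. The collection
$\eta=(\eta_Y)$ ranges over a set $\mathcal S$ independent of $\Lambda$. It determines the total length $w\le n+1-m$ of the short intervals. The
long intervals have lengths $1+t_1,\dots,1+t_m$, where $t$ ranges over the simplex
$$
t_i>0,\qquad t_1+\dots+t_m=\Lambda',\qquad \Lambda'=\Lambda-m-w>1 .
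$$
The measure $\prod_jd^4T_j/(\pi^2N(T_j)^2)$ is invariant under scaling each cluster. So it equals $d\eta\,dt_1\cdots dt_{m-1}$, for a measure
$d\eta$ on $\mathcal S$ independent of $\Lambda$.

Put $q_i=e^{-t_i}$. For $Y\in C_i$ and $Y'\in C_j$ with $i<j$,
$$
N(Y-Y')=N(Y')\,N(1-q_{i+1}\cdots q_j\,\zeta),
$$
where $\zeta\in\BB H$ depends only on $\eta$ and $\|\zeta\|\le e^{-(j-i)}$. Each factor $N(Y')$, each $N(T_j)$, and each $N(Y-Y')$ within one cluster
is a function of $\eta$ times a Laurent monomial in $q$. Hence
\begin{equation}\label{cluster}
P_\Gamma\prod_jN(T_j)^2=b(\eta)\,q^{\mathbf k_0}H(\eta,q)
=\sum_{\mathbf k\in\mathbf k_0+\BB Z_{\ge0}^m}b_{\mathbf k}(\eta)\,q^{\mathbf k} .
\end{equation}
Here $b\ge0$, $\mathbf k_0\in\BB Z^m$, and $H$ is a product of powers of the factors $N(1-q_{i+1}\cdots q_j\zeta)$. Since $2/e<1$, both $H$ and $1/H$
are holomorphic in $q$ and bounded uniformly in $\eta$ for $|q_i|\le2$. Cauchy's estimates give
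$$
|b_{\mathbf k}|\le C\,b\;2^{-(k_1+\dots+k_m)}.
$$
For a fixed $\Lambda$, the integral of $q^{\mathbf k_0}H$ over the simplex is bounded below by a positive constant, uniformly in $\eta$. Since
$E_\Gamma$ is finite, $b$ is integrable on $\mathcal S$. We may therefore integrate (\ref{cluster}) term by term.

\subsection{The Expansion and Its Top Coefficient}

The integral of $q^{\mathbf k}$ over the simplex is a convolution of exponentials. By the Laplace transform it equals
$$
\sum_{k\in\{k_1,\dots,k_m\}}\operatorname*{Res}_{s=-k}\frac{e^{s\Lambda'}}{\prod_i(s+k_i)}
=\sum_{k\in\{k_1,\dots,k_m\}}e^{-k\Lambda'}p_{\mathbf k,k}(\Lambda').
$$
The polynomial $p_{\mathbf k,k}$ has degree less than the multiplicity of $k$ in $\mathbf k$. Its coefficients are bounded by $2^m$, as one sees by
computing the residue on a circle of radius $\frac12$. Moreover $e^{-k\Lambda'}=(e^{m+w}\epsilon)^k$, where $m+w\le n+1$ and $k$ is bounded below.
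Integrate over $\eta$ and sum over $\mathbf k$. By the estimates above, we obtain a polynomial in $\Lambda$ of degree less than $m$. Its coefficients are
Laurent series in $\epsilon$ with finite principal parts, convergent for $0<|\epsilon|<e^{-n-1}$. Since $m\le n+1$, this proves the stated form of
$E_\Gamma$.

The power $\Lambda^n$ occurs only if $m=n+1$ and $k_1=\dots=k_{n+1}$. Then $w=0$, and each of $C_1,\dots,C_n$ is a single internal vertex. So the clusters
specify one of the $n!$ orderings $\sigma$ in the definition of $\bar l_\Gamma$. Also $\mathcal S=SU(2)^n$. The unit sphere in $\BB H$ has volume $2\pi^2$, so
$d\eta$ is $2^n$ times the Haar measure $d_0\eta$. The contribution to the coefficient of $\Lambda^n$ is therefore
\begin{equation}\label{top}
\frac{2^n}{n!}\sum_k(e^{n+1}\epsilon)^k\int_{SU(2)^n}b_{(k,\dots,k)}\,d_0\eta .
\end{equation}

On the other hand, by (\ref{haar}), $l_{\Gamma,\sigma}(Z;\epsilon W)$ is the mean of $P_\Gamma\prod N(T_j)^2$ over the points
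$T_j=e^{a_j+i\theta_j}\eta_j$, with $\eta_j\in SU(2)$ and $\theta_j\in[0,2\pi]$. Here the $T_j$ are numbered along $\sigma$, and the $a_j$ are any fixed
levels allowed by this region. The first equality in (\ref{cluster}) is an identity between rational functions of the $e^{a_j}$. So (\ref{cluster}) remains true
with $q_j$ replaced by $q_je^{i(\theta_{j-1}-\theta_j)}$, where $\theta_0=\theta_{n+1}=0$. Averaging over the $\theta_j$ keeps exactly the terms with
$k_1=\dots=k_{n+1}$. Since $q_1\cdots q_{n+1}=e^{n+1}\epsilon$, the expression (\ref{top}) equals $\frac{2^n}{n!}l_{\Gamma,\sigma}(Z;\epsilon W)$. Summing over
$\sigma$ and using $2\Lambda=-\log\epsilon^2$ completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{transfer}]
Evaluate the Euclidean identity at $(Z;\epsilon W)$ for generic real $Z,W$. The powers of $\log\epsilon$ are linearly independent over the meromorphic germs at
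$0$. So the coefficient of $(-\log\epsilon^2)^n$ vanishes, and this is the required identity at $(Z;\epsilon W)$ for small $\epsilon$. By analytic continuation in
$\epsilon$ it holds on an open set of real points, and hence identically.
\end{proof}

\end{document}
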